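# Global solutions and the diffusion limit for the nonlocal quantum drift-diffusion model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degond, Méhats and Ringhofer formally derived a nonlocal quantum drift-diffusion equation from the quantum Liouville–BGK equation. We prove that both equations have global weak solutions and that the diffusion limit holds. This is done in every dimension and for all data of finite free energy, including data with vacuum. Poisson coupling is allowed in dimensions up to three. Without coupling, we also construct solutions that converge to equilibrium at the sharp classical rate, and to the Fokker–Planck flow as $\hbar\to0$.

## 1. Introduction

### 1.1 The model

Let $\Omega=\mathbb T^d$ or $\mathbb R^d$ with $d\ge1$. Let $H=-\frac{\hbar^2}{2}\Delta+V$ and $\Phi_n=w*n$. We assume throughout:

- $V\ge0$ is locally Lipschitz, and $V(x)/\log|x|\to\infty$ at infinity if $\Omega=\mathbb R^d$.
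- $w\in W^{1,1}_{\rm loc}$ is even and nonnegative, and $\|(w+|\nabla w|)*|f|^2\|_\infty\le C\|f\|_{H^1}^2$.

This covers $w=0$. By the Hardy and Sobolev inequalities, it also covers Poisson coupling on $\mathbb R^3$ and on $\mathbb T^d$, $d\le3$ (add a constant to the Green function).

A *state* is an operator $\rho=\sum\lambda_k|\psi_k\rangle\langle\psi_k|\ge0$ on $L^2(\Omega)$ with trace one and finite energy $E(\rho)=\operatorname{Tr}H\rho$. Its density, current and stress are
$$n_\rho=\sum\lambda_k|\psi_k|^2,\quad j_\rho=\hbar\sum\lambda_k\operatorname{Im}(\bar\psi_k\nabla\psi_k),\quad P_\rho=\hbar^2\sum\lambda_k\operatorname{Re}(\nabla\bar\psi_k\otimes\nabla\psi_k)-\tfrac{\hbar^2}{4}\nabla^2n_\rho .$$
Its entropy is $S(\rho)=-\operatorname{Tr}\rho\log\rho$, and its free energy is $\mathcal F=E-S$. We write $S(\rho|\sigma)$ for the relative entropy. The densities of states form the set
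$$\mathcal N=\Big\{n\ge0:\ \int n=1,\ \ \mathcal E(n):=\int\tfrac{\hbar^2}{2}|\nabla\sqrt n|^2+Vn<\infty\Big\}.$$

The *quantum Maxwellian* $M[n]$ is the minimizer of $\mathcal F$ among states with density $n$. Put $F(n)=\mathcal F(M[n])$. Adding $\frac12\int n\Phi_n$ to $\mathcal F$ and $F$ defines $\mathcal F_w$ and $F_w$.

In diffusive scaling, the Liouville–BGK equation of [DR, DMR] is
$$\partial_t\rho=-\frac{i}{\varepsilon\hbar}[H+\Phi_{n_\rho},\rho]+\frac{M[n_\rho]-\rho}{\varepsilon^2}.\tag{BGK}$$
Its formal limit as $\varepsilon\to0$, found in [DMR], is
$$\partial_tn+\operatorname{div}\big(n\nabla(A-\Phi_n)\big)=0,\qquad M[n]=e^{-(H+A)}.\tag{QDD}$$

### 1.2 Previous results

The terms of order $\hbar^2$ and $\hbar^4$ in the formal expansion of (QDD) give the DLSS equation [GST, JM, MSS] and the sixth-order equation of [BJM, MR1]. Much less is known about the full model.

- Méhats and Pinaud [MP1] constructed $M[n]$, and Duboscq and Pinaud [DP] studied its structure in several dimensions. Gallego and Méhats [GM] solved a time-discrete version of (QDD).
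- Méhats and Pinaud [MP2] solved (BGK) on $\mathbb T^1$ for a class of perturbations of functions of $H$. They list higher dimensions, the diffusion limit and the semiclassical limit as open problems.
- Pinaud [Pi] proved global existence and exponential convergence for (QDD) on $\mathbb T^1$ near equilibrium.
- Matthes and Rott [MR2] solved (QDD) on $\mathbb T^1$ for positive data, up to a possible loss of positivity. They proved the diffusion limit on a fixed finite lattice.

These results for the evolution equations rely on strict positivity of $n$. To my knowledge, there was no existence theorem for either continuum equation when $d\ge2$. The continuum diffusion limit and large-data global existence were open even for $d=1$.

### 1.3 Results

Fix a real orthonormal eigenbasis $(e_a)_{a\geq 0}$ of $H$. Commutators with $H$ are understood through their matrix elements in this basis. Define the excess and the dissipation by
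$$\operatorname{ex}(\rho)=\mathcal F(\rho)-F(n_\rho),\qquad \mathcal D(\rho)=\operatorname{ex}(\rho)+S(M[n_\rho]\,|\,\rho).$$
Formally, $\mathcal D=\operatorname{Tr}(\rho-M)(\log\rho-\log M)$.

A *solution of (BGK)* is a trace-norm continuous curve of states that satisfies the time-integrated equation for all matrix elements, together with the H-theorem
$$\mathcal F_w(\rho(t))+\varepsilon^{-2}\int_0^t\mathcal D(\rho)\,ds\le\mathcal F_w(\rho(0)).\tag{1}$$

A *weak solution of (QDD)* is a curve $n\in C([0,\infty);L^1)$ in $\mathcal N$, with $\sup_tF(n(t))<\infty$, such that
$$\partial_tn+\operatorname{div}J=0,\qquad J=-\operatorname{div}P_{M[n]}-n\nabla(V+\Phi_n)\tag{2}$$
in distributions, and
$$\int_0^\infty\Big(\int\frac{|J|^2}{n}\,dx+\big\|[H+\Phi_n,M[n]]\big\|_2^2\Big)dt<\infty.\tag{3}$$
Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

**Theorem A (existence and diffusion limit).**

1. For every $\varepsilon>0$ and every initial state, (BGK) has a global solution.
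2. Let $\varepsilon\to0$, and let $\rho^\varepsilon$ be any solutions of (BGK) with $\sup_\varepsilon\mathcal F(\rho^\varepsilon(0))<\infty$. Then there is a weak solution $n$ of (QDD) such that, along a subsequence and for every $T$,
$$\sup_{t\le T}\|n_{\rho^\varepsilon}-n\|_{L^1}\to0,\qquad\int_0^T\|\rho^\varepsilon-M[n]\|_1\,dt\to0,\qquad \varepsilon^{-1}j_{\rho^\varepsilon}\to J\ \text{ in distributions}.$$
Moreover, for every $t$,
$$F_w(n(t))+\int_0^t\!\!\int\frac{|J|^2}{n}\le\limsup_{\varepsilon\to0}\mathcal F_w(\rho^\varepsilon(0)).\tag{4}$$
3. In particular, every $n_0\in\mathcal N$ is the initial value of a global weak solution of (QDD) that satisfies (4) with right-hand side $F_w(n_0)$.

The next theorem shows that weak solutions solve (QDD) in its original form and have the correct long-time behaviour.

**Theorem B.** Let $n$ be any weak solution of (QDD).

1. For a.e. $t$ there are a measurable function $A$ and a real orthonormal basis $(\psi_k)\subset\operatorname{dom}H$ of $L^2(\{n(t)>0\})$ such that
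$$(H+A)\psi_k=\mu_k\psi_k,\qquad M[n]=\sum_k e^{-\mu_k}|\psi_k\rangle\langle\psi_k| .$$
Furthermore $J=n\nabla(A-\Phi_n)$, in the sense that
$$\int J\cdot\xi=-\sum_ke^{-\mu_k}\int(A-\Phi_n)\operatorname{div}(\psi_k^2\xi)\qquad\text{for all }\xi\in C_c^\infty .$$
2. The trajectory is precompact in $L^1$. Each of its limit points $\bar n$ as $t\to\infty$ satisfies $M[\bar n]=Z^{-1}e^{-(H+\Phi_{\bar n})}$. If $n\mapsto\int n\Phi_n$ is convex, as it is for $w=0$ and for Poisson coupling, then $n(t)$ converges to the unique minimizer $n_\infty$ of $F_w$.

**Theorem C (rates and semiclassical limit).** Let $w=0$ and $n_0\in\mathcal N$. There is a weak solution $n=n^\hbar$ as in Theorem A(3) with the following properties.

1. Let $\Omega=\mathbb R^d$ and $V=V_0+V_1$, where $V_0\in C^2$, $\nabla^2V_0\ge\alpha>0$, and $V_1$ is bounded. Put $\kappa=\alpha e^{-\operatorname{osc}V_1}$, which is independent of $\hbar$ and $d$. Then
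$$\tfrac12\|M[n(t)]-M[n_\infty]\|_1^2\le F(n(t))-F(n_\infty)\le e^{-2\kappa t}\big(F(n_0)-F(n_\infty)\big).\tag{5}$$
2. If $\Omega=\mathbb T^d$ with $d\le3$, then (5) holds for some $\kappa>0$ depending on $\hbar$, $V$ and $F(n_0)$.
3. Let $\Omega=\mathbb R^d$, and let $V\in C^2$ have bounded Hessian. As $\hbar\to0$, $n^\hbar(t)$ converges narrowly for every $t$ to the solution of $\partial_tn=\Delta n+\operatorname{div}(n\nabla V)$ with initial value $n_0$.

The rate in (1) is sharp. For $V=\alpha|x|^2/2$, the solutions $n_\infty(x-e^{-\alpha t}x_0)$ give equality in the second inequality of (5).

Theorem C(1) is the analogue, for the untruncated model, of the convergence conjectured in [MR1] for the sixth-order equation. That conjecture itself is not treated here. Uniqueness and strict positivity also remain open. In particular, I do not claim that the solutions in Theorem C coincide with the diffusion limits.

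**Method.** The natural bounds give only weak $H^1$ compactness of $\sqrt n$, whereas $P$ is quadratic in $\nabla\sqrt n$. Two facts overcome this. First, for almost-Maxwellian states, the whole gradient of $\sqrt\rho$ apart from $\nabla\sqrt n$ converges strongly (Proposition 1). Second, $\nabla\sqrt n$ enters the *current* only through a Wronskian, which is weakly continuous under the bound supplied by the diamagnetic inequality (Lemma 3). We therefore never pass to the limit in the stress.

## 2. Preliminaries

### Entropy

The following facts are standard [We, Si1, Si2]. We have $\operatorname{Tr}e^{-\beta H}<\infty$ for all $\beta>0$. The Gibbs variational principle gives $0\le S(\rho)\le\beta E(\rho)+\log\operatorname{Tr}e^{-\beta H}$. Hence upper bounds on $E$, $\mathcal F$ and $\mathcal F_w$ are equivalent.

The sets $\mathcal K_C=\{E\le C\}$ are compact in trace norm, and $S$ is continuous and strictly concave on them. Thus $M[n]$ exists and is unique. By uniqueness its kernel is real. Also, $F$ is convex and has compact sublevel sets in $L^1$.

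We have $\|n_\rho-n_\sigma\|_{L^1}\le\|\rho-\sigma\|_1$ and the Powers–Størmer inequality $\|\sqrt\rho-\sqrt\sigma\|_2^2\le\|\rho-\sigma\|_1$. Relative entropy is jointly lower semicontinuous. If $(\lambda_k,\psi_k)$ and $(\nu_l,\phi_l)$ are complete eigensystems of $\rho$ and $\sigma$, then
$$S(\rho|\sigma)=\sum_{k,l}|(\psi_k,\phi_l)|^2\Big(\lambda_k\log\frac{\lambda_k}{\nu_l}-\lambda_k+\nu_l\Big).\tag{6}$$
The bracket lies between $(\sqrt{\lambda_k}-\sqrt{\nu_l})^2$ and $(\lambda_k-\nu_l)^2/\nu_l$. For $\rho_\theta=(1-\theta)\rho+\theta\sigma$,
$$\mathcal F(\rho_\theta)=(1-\theta)\big[\mathcal F(\rho)-S(\rho|\rho_\theta)\big]+\theta\big[\mathcal F(\sigma)-S(\sigma|\rho_\theta)\big].\tag{7}$$

On $\mathcal K_C$ the potentials $\Phi_{n_\rho}$ are bounded in $W^{1,\infty}$. Since $w$ is uniformly locally integrable, they converge in $L^1_{\rm loc}$, and hence locally uniformly, whenever the densities converge in $L^1$.

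### Amplitudes

An *amplitude* of $\rho$ is a Hilbert-space-valued $H^1$ function $\Psi$ whose components $f_k$ satisfy $\rho=\sum|f_k\rangle\langle f_k|$. We identify Hilbert–Schmidt operators $R$ with the functions $x\mapsto R(x,\cdot)\in L^2(\Omega)$. Then $\sqrt\rho$ is an amplitude, which we call canonical.

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the pointwise inner product and norm, and $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the integrated ones. Real and imaginary parts of operators refer to their kernels.

For any amplitude, $u:=|\Psi|=\sqrt{n_\rho}$ and $j_\rho=\hbar\operatorname{Im}\langle\Psi,\nabla\Psi\rangle$. Its *angular gradient* is
$$Y=\nabla\Psi-\Psi\,\nabla u/u\quad\text{on }\{u>0\},\qquad Y=0\quad\text{on }\{u=0\}.$$
Recall that $\nabla\Psi$ and $\nabla u$ vanish a.e. on $\{u=0\}$. Since $|\nabla\Psi|^2=|\nabla u|^2+|Y|^2$,
$$\mathcal G(\rho):=\mathcal F(\rho)-\mathcal E(n_\rho)=\tfrac{\hbar^2}{2}\|Y\|_2^2-S(\rho).$$

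For a real vector field $\xi\in C_c^\infty$, let $D_\xi=\xi\cdot\nabla+\frac12\operatorname{div}\xi$. This operator is real and antisymmetric, and $\operatorname{Tr}(-i\hbar D_\xi\rho)=\int\xi\cdot j_\rho$. For real $f\in\operatorname{dom}H\subset H^2_{\rm loc}$ and $\Phi\in W^{1,\infty}$, integration by parts gives
$$2\big((H+\Phi)f,D_\xi f\big)=\int P_{|f\rangle\langle f|}:\nabla\xi-\int f^2\,\xi\cdot\nabla(V+\Phi).\tag{8}$$

Let $\Pi_K$ be the projection onto the span of $e_0,\dots,e_K$, and put $D_\xi^K=\Pi_KD_\xi\Pi_K$. If $R=\sqrt\rho$, then $\Pi_KR\to R$ in $H^1$ and $D^K_\xi R\to D_\xi R$ in $L^2$. These sequences are bounded uniformly for $\rho\in\mathcal K_C$.

## 3. Stability of Maxwellians

**Proposition 1.** Let $\rho_k\in\mathcal K_C$, with $n_{\rho_k}\to n$ in $L^1$ and $\operatorname{ex}(\rho_k)\to0$. Then $\rho_k\to M[n]$ in trace norm, and the angular gradients of $\sqrt{\rho_k}$ converge strongly in $L^2$ to that of $\sqrt{M[n]}$.

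Moreover, on $\mathcal K_C$ the map $\rho\mapsto M[n_\rho]$ is continuous and $\mathcal D$ is lower semicontinuous.

*Proof.* It suffices to argue along subsequences. Write $R_k=\sqrt{\rho_k}$, $u_k=|R_k|$, $u=\sqrt n$, and let $Y_k$ be the angular gradient of $R_k$. We may assume that $\rho_k\to\rho$ in trace norm, $u_k\to u$ a.e., and $Y_k\rightharpoonup\tilde Y$.

*Lower bound.* The sequences $R_k$ and $u_k$ converge strongly in $L^2$ and weakly in $H^1$. So we can pass to the limit in $u_kY_k=u_k\nabla R_k-R_k\nabla u_k$. This shows that the angular gradient of $\sqrt\rho$ is $1_{\{u>0\}}\tilde Y$. Hence
$$\mathcal G(\rho)\le\liminf\mathcal G(\rho_k).\tag{9}$$
This step did not use the hypothesis on the excess.

*Upper bound.* Let $M=M[n]$ and $R=\sqrt M$, with angular gradient $Y$. For $\delta\in(0,1)$ define an amplitude with one extra component:
$$\Psi_k^\delta=\frac{u_k\,(R,\ \delta u_k)}{\sqrt{u^2+\delta^2u_k^2}},$$
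set to zero where $u=u_k=0$. This is a globally Lipschitz function of $(R,u_k)$, smooth away from the origin. So $\Psi_k^\delta\in H^1$, and it defines a state $\sigma_k^\delta$ with density $u_k^2$.

Its angular gradient $Y_k^\delta$ vanishes a.e. on $\{u=0\}$. On $\{u>0\}$, with $r=u_k/u$, the chain rule gives
$$\begin{aligned}|Y_k^\delta|^2&=\frac{r^2|Y|^2}{1+\delta^2r^2}+\frac{\delta^2r^2\,|\nabla u_k-r\nabla u|^2}{(1+\delta^2r^2)^2}\\&\le\frac{r^2|Y|^2}{1+\delta^2r^2}+\frac{2\delta^2r^4|\nabla u|^2}{(1+\delta^2r^2)^2}+2\min\Big(\delta r,\frac1{\delta r}\Big)^2|\nabla u_k|^2 .\end{aligned}$$
For fixed $\delta$, dominated convergence shows that the integral of the first two terms has a limit not exceeding $\|Y\|_2^2+2\delta^2\|\nabla u\|_2^2$.

The states $\sigma_k^\delta$ have bounded energy and converge to $(M+\delta^2|u\rangle\langle u|)/(1+\delta^2)$. Thus $\lim_kS(\sigma_k^\delta)\ge S(M)/(1+\delta^2)$.

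To control the third term we average over scales, as in De Giorgi's slicing argument. For every $r\geq 0$,
$$\sum_{i\in\mathbb Z}\min(2^{-i}r,2^i/r)^2\le\tfrac83 .$$
Average the inequality $\mathcal G(\rho_k)\le\mathcal G(\sigma_k^\delta)+\operatorname{ex}(\rho_k)$ over $\delta=2^{-i}$ with $m<i\le2m$. This gives
$$\limsup_k\mathcal G(\rho_k)\le\mathcal G(M)+C'(4^{-m}+m^{-1}).$$

Let $m\to\infty$. By (9), $\mathcal G(\rho)\le\mathcal G(M)$, so $\rho=M$ and $\mathcal G(\rho_k)\to\mathcal G(M)$. Therefore $\|Y_k\|_2\to\|Y\|_2$. This forces $\tilde Y=Y$, with strong convergence.

Finally, apply the result to $M[n_{\rho_k}]$. It shows that $M[n_\rho]$ and $\mathcal G(M[n_\rho])$ are continuous on $\mathcal K_C$. By (9), $\operatorname{ex}(\rho)=\mathcal G(\rho)-\mathcal G(M[n_\rho])$ is lower semicontinuous, and hence so is $\mathcal D$. ∎

## 4. What the dissipation controls

Let $\ell(a,b)=\int_0^1a^sb^{1-s}ds$ be the logarithmic mean. In the notation of (6), put for symmetric $B$
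$$\Lambda_{\rho,\sigma}(B)=\sum_{\lambda_k,\nu_l>0}\ell(\lambda_k,\nu_l)\,|(\phi_l,B\psi_k)|^2 .$$
If $B$ has finite rank, this equals $\int_0^1\operatorname{Tr}(B\rho^sB\sigma^{1-s})\,ds$, which is continuous in $(\rho,\sigma)$. Since $\ell(a,b)\le\frac{a+b}2$, the seminorm $\Lambda_{\rho,\rho}(B)^{1/2}$ is at most $\|B\sqrt\rho\|_2$.

**Lemma 2.** Let $\rho$ be a state, $n=n_\rho$ and $M=M[n]$. Then:

- (a) $\int|j_\rho|^2/n\le2\operatorname{ex}(\rho)$ and $S(\rho|M)\le\operatorname{ex}(\rho)$.
- (b) $4\|\sqrt\rho-\sqrt M\|_2^2\le\mathcal D(\rho)$. For bounded self-adjoint $B$, $\ 2\operatorname{Tr}B(\rho-M)\le\mathcal D(\rho)+\Lambda_{\rho,M}(B)$.
- (c) $\Lambda_{M,M}(-i\hbar D_\xi)\le\int n|\xi|^2$.

*Proof.* (a) Extend $F$ by $+\infty$ to $L^1$. As in density functional theory [Li], the Gibbs principle and the Fenchel–Moreau theorem give
$$F(n)=\sup_{A\in L^\infty}\Big(-\int An-\log\operatorname{Tr}e^{-(H+A)}\Big).$$
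Let $H_\xi=\frac12(-i\hbar\nabla-\xi)^2+V$. The diamagnetic inequality [Si1] states that $\operatorname{Tr}e^{-(H_\xi+A)}\le\operatorname{Tr}e^{-(H+A)}$. The Gibbs principle for $H_\xi+A$ therefore yields
$$\mathcal F(\rho)-\int\xi\cdot j_\rho+\frac12\int n|\xi|^2\ge-\int An-\log\operatorname{Tr}e^{-(H+A)}.$$
Taking the supremum over $A$ gives
$$\int\xi\cdot j_\rho-\frac12\int n|\xi|^2\le\operatorname{ex}(\rho).\tag{10}$$
The supremum over $\xi$ is the first claim.

For the second we follow Csiszár [Cs]. Use (7) with $\sigma=M$. Since $\mathcal F(\rho_\theta)\ge\mathcal F(M)$, we get $S(\rho|\rho_\theta)\le\operatorname{ex}(\rho)$. Now let $\theta\to1$.

(b) By (a) and (6) with $\sigma=M$,
$$\mathcal D(\rho)\ge\sum_{k,l}|(\psi_k,\phi_l)|^2\frac{(\lambda_k-\nu_l)^2}{\ell(\lambda_k,\nu_l)}.$$
The first claim follows from $(a-b)^2/\ell(a,b)\ge4(\sqrt a-\sqrt b)^2$. The second follows from Young's inequality applied to
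$$\operatorname{Tr}B(\rho-M)=\sum_{k,l}(\phi_l,B\psi_k)(\psi_k,\phi_l)(\lambda_k-\nu_l).$$

(c) Write $M=\sum\lambda_k|\psi_k\rangle\langle\psi_k|$ with $\lambda_k>0$ and $\psi_k$ real. Put $O_{kl}=-i\hbar(\psi_k,D_\xi\psi_l)$ and
$$\Theta=\sum_{k,l\le N}\ell(\lambda_k,\lambda_l)O_{kl}|\psi_k\rangle\langle\psi_l|,\qquad q=\sum_{k,l\le N}\ell(\lambda_k,\lambda_l)|O_{kl}|^2 .$$
The operator $\Theta$ is self-adjoint and purely imaginary. So for small $s$, $M+s\Theta$ is a state with the same density and energy as $M$. Its current satisfies $\int\xi\cdot j=sq$.

The Hessian of the matrix function $\operatorname{Tr}\rho\log\rho$ in the direction $\Theta$ is $\sum|\Theta_{kl}|^2/\ell(\lambda_k,\lambda_l)=q$. Hence $\operatorname{ex}(M+s\Theta)=\frac12s^2q+o(s^2)$. Applying (10) with $s\xi$ gives $q\le\int n|\xi|^2$. Let $N\to\infty$. ∎

## 5. Proof of Theorem A(1)

First consider the Hartree equation for amplitudes,
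$$i\varepsilon\hbar\,\partial_t\Psi=(H+w*|\Psi|^2)\Psi .$$
The assumption on $w$ and the Cauchy–Schwarz inequality give
$$\|w*(|\Psi|^2-|\Psi'|^2)\|_{W^{1,\infty}}\le C\|\Psi-\Psi'\|_{H^1}\big(\|\Psi\|_{H^1}+\|\Psi'\|_{H^1}\big).$$
So the nonlinearity is Lipschitz on bounded subsets of the energy space. Picard iteration and the usual conservation of $E+\frac12\int n\Phi_n$ (see [Ca, §3.3]) give a global flow. It acts on the state by unitary conjugation, so it conserves $\mathcal F_w$.

Fix $\tau<\varepsilon^2$ and put $\theta=\tau/\varepsilon^2$. Let $\rho^\tau$ follow the Hartree flow, except that at each time $k\tau$, $k\ge1$, it jumps from $\rho^-$ to
$$\rho^+=(1-\theta)\rho^-+\theta M,\qquad M=M[n_{\rho^-}].$$
The jump preserves the density. By (7),
$$\mathcal F(\rho^-)-\mathcal F(\rho^+)\ge\theta\big[\operatorname{ex}(\rho^-)+S(M|\rho^+)\big]\ge\theta\,\mathcal D(\rho^+).$$
Therefore
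$$\mathcal F_w(\rho^\tau(t))+\varepsilon^{-2}\sum_{1\le k\le t/\tau}\tau\,\mathcal D(\rho^\tau(k\tau))\le\mathcal F_w(\rho(0)).$$

All values of $\rho^\tau$ thus lie in one set $\mathcal K_C$. Each matrix element satisfies $|\rho^\tau_{ab}(t)-\rho^\tau_{ab}(s)|\le C_{a,b,\varepsilon}(|t-s|+\tau)$, and the matrix elements generate the topology of the compact set $\mathcal K_C$. By Arzelà–Ascoli, a subsequence converges in trace norm, locally uniformly in time, to a continuous curve.

By the continuity of $M[n_\rho]$ and $\Phi_{n_\rho}$, the limit solves (BGK). Lower semicontinuity and Fatou's lemma give (1). ∎

## 6. Weak continuity of the current

Let $Q=(0,T)\times\Omega$. From now on test fields $\xi$ may depend on time.

**Lemma 3.** Let $u_k\ge0$ be bounded in $L^2(0,T;H^1)$, with $u_k\to u$ in $L^2(Q)$. Let $v_k\rightharpoonup v$ in $L^2(Q)$ be real, with $v_k(t)\in H^1$ for a.e. $t$. Suppose that
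$$Z_k:=u_k\nabla v_k-v_k\nabla u_k\quad\text{satisfies}\quad|Z_k|\le p_kq_k,$$
where $p_k$ is bounded in $L^2(Q)$, $q_k\to q$ in $L^2(Q)$, and $q=0$ on $\{u=0\}$. Then
$$\iint\xi\cdot Z_k\to-2\iint v\,D_\xi u\qquad\text{for all }\xi\in C_c^\infty(Q).$$

*Proof.* Let $v_k^L=\max(-Lu_k,\min(v_k,Lu_k))$ and $\Sigma_k^L=\{|v_k|\ge Lu_k\}$. The field $Z_k^L=u_k\nabla v_k^L-v_k^L\nabla u_k$ vanishes a.e. on $\Sigma_k^L$ and equals $Z_k$ a.e. elsewhere. Integrating by parts,
$$\iint\xi\cdot Z_k+2\iint v_kD_\xi u=\iint_{\Sigma_k^L}\big(\xi\cdot Z_k+2(v_k-v_k^L)D_\xi u\big)-2\iint v_k^LD_\xi(u_k-u).\tag{11}$$

*The first integral on the right.* We have $\|u1_{\Sigma_k^L}\|_2\le\|u-u_k\|_2+\|v_k\|_2/L$. If $f\in L^2(Q)$ vanishes on $\{u=0\}$, then the measure $f^2dx\,dt$ is absolutely continuous with respect to $u^2dx\,dt$. Hence
$$\lim_{L\to\infty}\limsup_k\|f1_{\Sigma_k^L}\|_2=0 .$$
Take $f=q$ and $f=D_\xi u$. By Cauchy–Schwarz, the first integral tends to zero when $k\to\infty$ and then $L\to\infty$.

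*The second integral.* Fix $L$. If $|b|\le La$, $|b'|\le La'$ and $a\ge a'\geq 0$, then
$$|b-b'|^2\le2La|b-b'|\le2L|ab-a'b'|+L^2(a^2-a'^2).$$
Both $\nabla(u_kv_k^L)=Z_k^L+2v_k^L\nabla u_k$ and $\nabla(u_k^2)$ are bounded in $L^1(Q)$. Therefore $\|v_k^L(\cdot,\cdot+z)-v_k^L\|_2^2\le C_L|z|$.

We conclude as in Lions' product lemma [Lio, Lemma 5.1]. With a spatial mollifier $\chi_r$,
$$\Big|\iint v_k^LD_\xi(u_k-u)\Big|\le C_{L,\xi}\sqrt r+\|D_\xi(v_k^L*\chi_r)\|_2\,\|u_k-u\|_2 .$$
Let $k\to\infty$ and then $r\to0$. So the second integral in (11) tends to zero for each $L$. ∎

**Proposition 4.** Let $\rho_k\in C([0,T];\mathcal K_C)$ have densities $n_k=u_k^2\to n$ in $C([0,T];L^1)$, and suppose $\int_0^T\operatorname{ex}(\rho_k)\,dt\to0$. Put $X_k=\operatorname{Re}\sqrt{\rho_k}$, $M=M[n]$ and $R=\sqrt M$.

Let $G_k\rightharpoonup G$ in $L^2(Q\times\Omega)$ be real antisymmetric kernels, with $G_k(t)\in H^1(\Omega;L^2)$ and $|G_k|\le C_ku_k$ for some constants $C_k$. Suppose that
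$$J_k:=\hbar\big(\langle X_k,\nabla G_k\rangle-\langle G_k,\nabla X_k\rangle\big)\quad\text{satisfies}\quad\sup_k\iint\frac{|J_k|^2}{n_k}<\infty .$$
Then $\int_0^T\|\rho_k-M\|_1dt\to0$, $X_k\to R$ in $L^2$, and $J_k\to J$ in distributions, where
$$\iint\xi\cdot J=-2\hbar\int_0^T(G,D_\xi R)\,dt.\tag{12}$$
If in addition
$$[M,H+\Phi_n]=\hbar(RG+GR)\quad\text{for a.e. }t,\tag{13}$$
then $J=-\operatorname{div}P_M-n\nabla(V+\Phi_n)$.

*Proof.* Along subsequences, $\operatorname{ex}(\rho_k(t))\to0$ for a.e. $t$. Proposition 1 and dominated convergence give the convergence of $\rho_k$ and $X_k$. They also give $Y_k\to Y$ in $L^2(Q\times\Omega)$ for the angular gradients.

Put $v_k=\langle X_k,G_k\rangle/u_k$, with $v_k=0$ where $u_k=0$. The bound $|G_k|\le C_ku_k$ implies $v_k(t)\in H^1$: replace the denominator by $u_k+\delta$ and let $\delta\to0$. Since $|v_k|\le|G_k|$, we may assume $v_k\rightharpoonup v$. Then $uv=\langle R,G\rangle$, where $u=\sqrt n$.

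Using $\nabla X_k=X_k\nabla u_k/u_k+\operatorname{Re}Y_k$, we obtain
$$J_k/\hbar=\nabla(u_kv_k)-2\langle G_k,\nabla X_k\rangle=Z_k-2\langle G_k,\operatorname{Re}Y_k\rangle .$$
Consequently
$$|Z_k|\le\Big(\frac{|J_k|}{\hbar u_k}+2|G_k|\Big)\big(u_k+|Y_k|\big),$$
and Lemma 3 applies. It gives
$$\iint\xi\cdot J_k\to-2\hbar\iint\big(vD_\xi u+\langle G,\xi\cdot Y\rangle\big).$$
This is (12), because $D_\xi R=(R/u)D_\xi u+\xi\cdot Y$.

Now assume (13). Multiply it by the real antisymmetric finite-rank operator $D^K_\xi$ and take the trace. The result is
$$-2\hbar(G,D_\xi^KR)=2(H\Pi_KR,D_\xi\Pi_KR)+2(\Phi_nR,D_\xi^KR).$$
Apply (8), with $\Phi=0$, to the components of $\Pi_KR$, and let $K\to\infty$. The right-hand side tends to $\int P_M:\nabla\xi-\int n\,\xi\cdot\nabla(V+\Phi_n)$. ∎

## 7. Proof of Theorem A(2) and A(3)

Write $n^\varepsilon=n_{\rho^\varepsilon}$, $M^\varepsilon=M[n^\varepsilon]$ and $J^\varepsilon=j_{\rho^\varepsilon}/\varepsilon$. Decompose
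$$\sqrt{\rho^\varepsilon}=X^\varepsilon+i\varepsilon G^\varepsilon,$$
where $X^\varepsilon$ is real symmetric and $G^\varepsilon$ is real antisymmetric. Then $J^\varepsilon$ has the form required in Proposition 4, and $|G^\varepsilon|\le\sqrt{n^\varepsilon}/\varepsilon$.

*Bounds.* By (1), all $\rho^\varepsilon(t)$ lie in one set $\mathcal K_C$, and $\int_0^\infty\mathcal D(\rho^\varepsilon)\,dt\le C\varepsilon^2$. Since $\sqrt{M^\varepsilon}$ is real, $\varepsilon\|G^\varepsilon\|_2\le\|\sqrt{\rho^\varepsilon}-\sqrt{M^\varepsilon}\|_2$. Lemma 2 now gives
$$\int_0^\infty\Big(\int\frac{|J^\varepsilon|^2}{n^\varepsilon}\,dx+\|G^\varepsilon\|_2^2\Big)dt\le C.\tag{14}$$

*Compactness.* Test (BGK) with $\Pi_K\phi\Pi_K$, where $\phi\in C_c^\infty$, and let $K\to\infty$. The collision term and the $\Phi$-term disappear, leaving $\partial_tn^\varepsilon+\operatorname{div}J^\varepsilon=0$.

By (14), the functions $t\mapsto\int\phi\,n^\varepsilon$ are equicontinuous. The densities lie in a compact subset of $L^1$. So along a subsequence, $n^\varepsilon\to n$ in $C([0,T];L^1)$ for all $T$, and $G^\varepsilon\rightharpoonup G$. Proposition 4 gives the stated convergences and (12).

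*The equation.* The imaginary part of (BGK) reads
$$\varepsilon\hbar\,\partial_t\operatorname{Im}\rho^\varepsilon=[\operatorname{Re}\rho^\varepsilon,H+\Phi_{n^\varepsilon}]-\hbar(X^\varepsilon G^\varepsilon+G^\varepsilon X^\varepsilon).$$
Each matrix element passes to the limit as a distribution in time, because $X^\varepsilon$ converges strongly. This proves (13), and hence (2). It also gives $\|[H+\Phi_n,M]\|_2\le2\hbar\|G\|_2$, which is square integrable on $(0,\infty)$.

*The energy inequality.* Fix $t$ and $\xi\in C_c^\infty((0,t)\times\Omega)$. Lemma 2(b) with $B=-i\varepsilon\hbar D_\xi^K$ gives
$$\varepsilon^{-2}\mathcal D(\rho^\varepsilon)\ge-4\hbar(G^\varepsilon,D_\xi^KX^\varepsilon)-\Lambda_{\rho^\varepsilon,M^\varepsilon}(-i\hbar D_\xi^K).$$
Integrate in time, let $\varepsilon\to0$, and then let $K\to\infty$. The two properties of $\Lambda$ stated before Lemma 2 justify these limits. With (12) and Lemma 2(c), we get
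$$\liminf_{\varepsilon\to0}\varepsilon^{-2}\int_0^t\mathcal D(\rho^\varepsilon)\,ds\ge\int_0^t\!\!\int\big(2\xi\cdot J-n|\xi|^2\big).$$
The supremum over $\xi$ is $\int_0^t\int|J|^2/n$. Also $\liminf\mathcal F_w(\rho^\varepsilon(t))\ge F_w(n(t))$. So (1) implies (4), and (3) follows.

For A(3), take $\rho^\varepsilon(0)=M[n_0]$. ∎

## 8. Proof of Theorem B

**Lemma 5.** Let $M=M[n]=\sum\lambda_k|\psi_k\rangle\langle\psi_k|$, with $\lambda_k=e^{-\mu_k}>0$ and $\psi_k$ real and orthonormal. Then $(\psi_k)$ is a basis of $L^2(\{n>0\})$. If $[H,M]$ is bounded, then $\psi_k\in\operatorname{dom}H$, and there is a measurable $A$ with $(H+A)\psi_k=\mu_k\psi_k$ for all $k$.

*Proof. Completeness.* Let $\phi\in C_c^\infty$ be real. The pure state with wave function $e^{is\phi}\sqrt n$ has finite relative entropy with respect to $M$, by Lemma 2(a). By (6), this function lies in the closed span of the $\psi_k$. Differentiating at $s=0$ shows that $\phi\sqrt n$ does too. Such functions span a dense subspace of $L^2(\{n>0\})$.

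*Regularity.* Let $\mathfrak h$ be the form of $H$. The operator $H^{1/2}M$ is bounded. By density of the span of the $e_a$, for every $f$ in the form domain,
$$\lambda_k\,\mathfrak h(f,\psi_k)=\mathfrak h(Mf,\psi_k)+(f,[H,M]\psi_k).$$
The right-hand side is bounded by $C_k\|f\|_2$. So $\psi_k\in\operatorname{dom}H$.

*The potential.* Put $f_a=\sqrt{\lambda_a}\psi_a$ and fix $k\ne l$. Rotate two components by setting
$$f_k^s=\cos(s\phi)f_k+\sin(s\phi)f_l,\qquad f_l^s=\cos(s\phi)f_l-\sin(s\phi)f_k,$$
and $f_a^s=f_a$ otherwise. The resulting state $\rho^s$ has density $n$. It has the same nonzero spectrum as the Gram matrix $\Gamma^s_{ab}=(f_a^s,f_b^s)$. Since $\Gamma^0=\operatorname{diag}(\lambda_a)$,
$$\mathcal F(\rho^s)=\sum_a\big(\mathfrak h(f_a^s,f_a^s)-\mu_a\|f_a^s\|_2^2\big)+S(\Gamma^s|\Gamma^0).$$
Only the rows and columns $k,l$ of $\Gamma^s$ depend on $s$. So (6) and Bessel's inequality give
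$$0\le S(\Gamma^s|\Gamma^0)\le\sum_{a,b}\frac{|\Gamma^s_{ab}-\Gamma^0_{ab}|^2}{\lambda_a}=O(s^2).$$

Minimality at $s=0$, for every $\phi$, now implies $\psi_lg_k=\psi_kg_l$ a.e., where $g_k=(H-\mu_k)\psi_k$. On $\{n>0\}$ define $A=-g_k/\psi_k$, using any $k$ with $\psi_k(x)\ne0$. Then $g_l=-A\psi_l$ there for every $l$. On $\{n=0\}$ both $\psi_l$ and $g_l$ vanish a.e., because $\psi_l\in H^2_{\rm loc}$, and we set $A=0$. ∎

*Proof of B(1).* By (3), Lemma 5 applies for a.e. $t$. In particular $A\psi_k\in L^2$. Since $(\psi_k,D_\xi\psi_k)=0$,
$$2\big((H+\Phi_n)\psi_k,D_\xi\psi_k\big)=-\int(A-\Phi_n)\operatorname{div}(\psi_k^2\xi).$$
Multiply by $\lambda_k$, sum over $k$, and use (8) and (2). ∎

*Proof of B(2).* Precompactness follows from the bound on $F$. Let $t_m\to\infty$ and $n(t_m)\to\bar n$. By (3), there are $s_m\in[t_m,t_m+1]$ at which the commutator tends to zero. Also $\int_{t_m}^{t_m+1}\int|J|\to0$, so $n(s_m)\to\bar n$. By Proposition 1, $M[\bar n]$ commutes with $\bar H=H+\Phi_{\bar n}$.

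In Lemma 5 we may therefore choose the $\psi_k$ to be eigenfunctions of $\bar H$. The ground state of $\bar H$ is simple and strictly positive. It is not orthogonal to $L^2(\{\bar n>0\})$, so it is one of the $\psi_k$, up to sign. Hence $\bar n>0$ a.e., and comparing the two equations for the ground state shows that $A-\Phi_{\bar n}$ is constant. Thus $M[\bar n]=Z^{-1}e^{-\bar H}$.

By the Gibbs principle, $\bar n$ is the unique minimizer of $F(n)+\int\Phi_{\bar n}n$. If the interaction energy is convex, it follows that $\bar n$ is the unique minimizer of $F_w$. ∎

## 9. Proof of Theorem C

Now $w=0$. For real $A\in C_b^\infty$ put
$$\zeta(A)=\log\operatorname{Tr}e^{-(H+A)},\qquad M_A=e^{-(H+A)-\zeta(A)},\qquad n_A=n_{M_A},\qquad I(A)=\int n_A|\nabla A|^2 .$$
The Gibbs principle gives $M_A=M[n_A]$ and
$$F(n)+\int An\ge-\zeta(A),\quad\text{with equality for }n=n_A.\tag{15}$$
The function $\zeta$ is smooth, with $\zeta'(A)\phi=-\int\phi\,n_A$. Its Hessian is $\Lambda_{M_A,M_A}(\phi-\int\phi\, n_A)$, which is positive for nonconstant $\phi$.

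Let $(\lambda_k=e^{-\mu_k},\psi_k)$ be a real eigensystem of $M_A$, and write $f_{kl}=(\psi_k,f\psi_l)$. For bounded Lipschitz $f$, the eigenvalue equation gives the sum rule $\sum_l(\mu_l-\mu_k)f_{kl}^2=\frac{\hbar^2}2\int\psi_k^2|\nabla f|^2$. Multiplying by $2\lambda_k$ and symmetrizing,
$$\sum_{k,l}(\lambda_k-\lambda_l)(\mu_l-\mu_k)f_{kl}^2=\hbar^2\int n_A|\nabla f|^2.\tag{16}$$
Put $R_A=\sqrt{M_A}$ and $G_A=\hbar^{-1}[A,R_A]=\hbar^{-1}[R_A,H]$. Then (16) and the scalar inequality used in Lemma 2(b) give
$$\|G_A\|_2^2\le\tfrac14I(A).\tag{17}$$

### 9.1 Construction

Let $\mathcal V_N$ be increasing finite-dimensional spaces of real trigonometric polynomials without constant term. Choose them to exhaust all nonzero frequencies on $\mathbb T^d$, or all nonzero rational frequencies on $\mathbb R^d$. We claim that
$$\int An+\zeta(A)\to\infty\quad\text{as }|A|\to\infty\text{ in }\mathcal V_N,\ \text{ uniformly for }F(n)\le C.\tag{18}$$

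By compactness it suffices to consider $A_k=s_kB_k$ with $s_k\to\infty$, $B_k\to B\ne0$ and $n_k\to n$ in $L^1$. Since $B$ is analytic and nonconstant, $\int Bn>\inf B$. Choose $n'\in\mathcal N$ with $\int Bn'<\int Bn$. By (15), the expression in (18) is at least $s_k\int B_k(n_k-n')-F(n')$, which tends to infinity.

Let $A_N(0)$ minimize $\int An_0+\zeta(A)$ over $\mathcal V_N$. Then $n_{A_N(0)}$ and $n_0$ have the same integrals against $\mathcal V_N$. By (15), $F(n_{A_N(0)})\le F(n_0)$. Define $A=A_N(t)\in\mathcal V_N$ by
$$\frac d{dt}\int\phi\,n_A=\int n_A\nabla A\cdot\nabla\phi\qquad\text{for all }\phi\in\mathcal V_N .$$
This is a smooth ODE, because $\zeta''$ is positive definite. Write $n_N=n_{A_N}$. The choice $\phi=A$ and the equality in (15) give
$$\frac d{dt}F(n_N)=-I(A_N).\tag{19}$$
Since $\int A_Nn_N+\zeta(A_N)=-F(n_N)\le-F(n_\infty)$, (18) excludes blow-up.

As in Section 7, a subsequence of $n_N$ converges in $C([0,T];L^1)$ for all $T$ to a curve $n$ with $n(0)=n_0$. We may assume that $\sqrt{n_N}\nabla A_N$ converges weakly in $L^2$, so that $J_N=n_N\nabla A_N$ converges weakly in $L^1(Q)$. The continuity equation holds in the limit for trigonometric test functions. By Fourier inversion it holds in distributions.

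The kernel of $G_A$ is $\hbar^{-1}(A(x)-A(y))R_A(x,y)$. Hence
$$\hbar\big(\langle R_A,\nabla G_A\rangle-\langle G_A,\nabla R_A\rangle\big)=n_A\nabla A,\qquad[M_A,H]=\hbar(R_AG_A+G_AR_A).$$
By (17) and (19), Proposition 4 applies along a subsequence, and (13) passes to the limit. So $n$ is a weak solution. The energy inequality follows from (19) by lower semicontinuity.

### 9.2 Exponential convergence

The first inequality in (5) is Pinsker's inequality, since $F(n)-F(n_\infty)=S(M[n]|M[n_\infty])$. By (19) and lower semicontinuity, the second follows once we prove, for all $A=A_N(t)$,
$$2\kappa\big(F(n_A)-F(n_\infty)\big)\le I(A).\tag{20}$$

*Case (1).* We use the log-Sobolev inequality for discretized path integrals; compare [YZ]. On $(\mathbb R^d)^m$, with $x_{m+1}=x_1$, consider the probability measures
$$d\pi_m^A=e^{-\zeta_m(A)}\Big(\frac m{2\pi\hbar^2}\Big)^{md/2}\exp\Big(-\sum_{i=1}^m\Big[\frac{m|x_{i+1}-x_i|^2}{2\hbar^2}+\frac{(V+A)(x_i)}m\Big]\Big)dx,$$
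where $\zeta_m(A)$ is the normalizing constant.

For bounded continuous $A$, the Feynman–Kac formula [Si1] gives $\zeta_m(A)\to\zeta(A)$. Indeed, the Riemann sums converge along each Brownian loop. Jensen's inequality supplies the majorants $\frac1m\sum_ie^{-(V+A)(x_i)}$, which converge pointwise and have the same integral as their limit.

The $\zeta_m$ are convex, so their directional derivatives converge too. This means that the one-point marginals of $\pi_m^A$ converge narrowly to $n_A$.

By the Bakry–Émery and Holley–Stroock theorems [BGL, Ch. 5], a measure proportional to $e^{-U_0-U_1}$ with $\nabla^2U_0\ge c$ satisfies the log-Sobolev inequality with constant $ce^{-\operatorname{osc}U_1}$. For $\pi_m^0$ this constant is $\kappa/m$. Applied to $\pi_m^A$, the inequality reads
$$-\int A(x_1)\,d\pi_m^A-\zeta_m(A)+\zeta_m(0)\le\frac1{2\kappa}\int|\nabla A(x_1)|^2\,d\pi_m^A .$$
Letting $m\to\infty$ gives (20).

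*Case (2).* Since $F(n_A)\le F(n_0)$, it suffices to treat small $I(A)$. Let $e_0>0$ be the ground state of $H$, with eigenvalue $E_0$.

The kernels $R_A$ are nonnegative, have norm one, and lie in a compact subset of $L^2(\Omega^2)$. Hence $c_A=(e_0,R_Ae_0)\ge c>0$. Moreover $(H-E_0)R_Ae_0=-\hbar G_Ae_0$. The spectral gap, the embedding $H^2\subset L^\infty$ and (17) give
$$\|R_Ae_0-c_Ae_0\|_\infty\le C\sqrt{I(A)} .$$
So for small $I(A)$ we have $\sqrt{n_A}\ge R_Ae_0\ge c'>0$.

Let $\bar A$ be the mean of $A$. By (15), Hölder's inequality and the Sobolev–Poincaré inequality,
$$F(n_A)-F(n_\infty)\le\int(A-\bar A)(n_\infty-n_A)\le C\|A-\bar A\|_{L^4}\|\sqrt{n_A}-\sqrt{n_\infty}\|_2\le C\sqrt{I(A)}\,\|R_A-R_0\|_2 .$$
By (6), $\|R_A-R_0\|_2^2\le F(n_A)-F(n_\infty)$. This proves (20).

### 9.3 The semiclassical limit

Let $\hbar\le1$ and $c_\hbar=\frac d2\log(2\pi\hbar^2)$. The constants below do not depend on $\hbar$ or $N$.

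*Uniform bounds.* The state $\sigma=e^{c_\hbar}\sqrt{n_0}\,e^{\hbar^2\Delta/2}\sqrt{n_0}$ has density $n_0$ and energy $\mathcal E(n_0)+d/2$. Choose $q>1$ with $n_0\in L^q$. The Kato–Seiler–Simon inequality [Si2, Thm. 4.1] gives $\operatorname{Tr}\sigma^q\le e^{(q-1)c_\hbar}\int n_0^q$. By Jensen's inequality, $-S(\sigma)\le(q-1)^{-1}\log\operatorname{Tr}\sigma^q$. Thus $F(n_0)\le c_\hbar+C$.

The Gibbs principle and the Golden–Thompson inequality give
$$F(n)\ge\frac12\int Vn+c_\hbar-\log\int e^{-V/2}.$$
With (19), we conclude that $\sup_t\int Vn_N+\int_0^\infty I(A_N)\,dt\le C$. Since $V\geq0$ has bounded Hessian, $|\nabla V|^2\le CV$. So $U=V+A_N$ satisfies $\iint_Qn_N|\nabla U|^2\le C(1+T)$.

*The flux.* In the eigenbasis of $M_A$, the commutator identity $[\partial_i,H+A]=\partial_iU$ reads $(\partial_iU)_{kl}=(\mu_l-\mu_k)(\psi_k,\partial_i\psi_l)$. Integration by parts and Parseval's identity then give
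$$\int n_A\operatorname{div}\xi=\sum_{i,k,l}\ell(\lambda_k,\lambda_l)(\partial_iU)_{kl}(\xi_i)_{kl},\qquad\int n_A\,\xi\cdot\nabla U=\sum_{i,k,l}\frac{\lambda_k+\lambda_l}2(\partial_iU)_{kl}(\xi_i)_{kl}.$$
The inequality $\coth x\le1/x+x/3$ for $x>0$ shows that
$$0\le\frac{a+b}2-\ell(a,b)\le\min\Big(\frac{a+b}2,\ \frac{(a-b)\log(a/b)}{12}\Big).$$
By Cauchy–Schwarz and (16),
$$\Big|\int n_A\big(\xi\cdot\nabla U-\operatorname{div}\xi\big)\Big|\le\frac\hbar{\sqrt{12}}\Big(\int n_A|\nabla\xi|^2\Big)^{1/2}\Big(\int n_A|\nabla U|^2\Big)^{1/2}.$$
Integrating in time and letting $N\to\infty$, we obtain
$$\Big|\iint_Q\big(J^\hbar+\nabla n^\hbar+n^\hbar\nabla V\big)\cdot\xi\Big|\le C_T\,\hbar\,\|\nabla\xi\|_\infty.\tag{21}$$

The uniform bounds make the curves $n^\hbar$ tight and equicontinuous for narrow convergence. By (21), every limit point is a probability solution of the Fokker–Planck equation with initial value $n_0$. That solution is unique because $\nabla V$ is Lipschitz. ∎

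## References

- [BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
- [BJM] M. Bukal, A. Jüngel, D. Matthes, A multidimensional nonlinear sixth-order quantum diffusion equation, *Ann. Inst. H. Poincaré C* 30 (2013).
- [Ca] T. Cazenave, *Semilinear Schrödinger Equations*, AMS, 2003.
- [Cs] I. Csiszár, I-divergence geometry of probability distributions and minimization problems, *Ann. Probab.* 3 (1975).
- [DMR] P. Degond, F. Méhats, C. Ringhofer, Quantum energy-transport and drift-diffusion models, *J. Stat. Phys.* 118 (2005).
- [DP] R. Duboscq, O. Pinaud, A constrained optimization problem in quantum statistical physics, arXiv:1904.00600.
- [DR] P. Degond, C. Ringhofer, Quantum moment hydrodynamics and the entropy principle, *J. Stat. Phys.* 112 (2003).
- [GM] S. Gallego, F. Méhats, Entropic discretization of a quantum drift-diffusion model, *SIAM J. Numer. Anal.* 43 (2005).
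- [GST] U. Gianazza, G. Savaré, G. Toscani, The Wasserstein gradient flow of the Fisher information and the quantum drift-diffusion equation, *Arch. Ration. Mech. Anal.* 194 (2009).
- [JM] A. Jüngel, D. Matthes, The Derrida–Lebowitz–Speer–Spohn equation: existence, nonuniqueness, and decay rates of the solutions, *SIAM J. Math. Anal.* 39 (2008).
- [Li] E. H. Lieb, Density functionals for Coulomb systems, *Int. J. Quantum Chem.* 24 (1983).
- [Lio] P.-L. Lions, *Mathematical Topics in Fluid Mechanics*, Vol. 2, Oxford, 1998.
- [MP1] F. Méhats, O. Pinaud, An inverse problem in quantum statistical physics, *J. Stat. Phys.* 140 (2010); A problem of moment realizability in quantum statistical physics, *Kinet. Relat. Models* 4 (2011).
- [MP2] F. Méhats, O. Pinaud, The quantum Liouville-BGK equation and the moment problem, arXiv:1512.01504.
- [MR1] D. Matthes, E.-M. Rott, Gradient flow structure of a multidimensional nonlinear sixth order quantum-diffusion equation, arXiv:2108.10537.
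- [MR2] D. Matthes, E.-M. Rott, The spatially discrete to continuous limit in the nonlocal quantum diffusion equation, arXiv:2502.21062.
- [MSS] D. Matthes, G. Savaré, A. Schlichting, Maximal monotonicity and contraction semigroup for the quantum drift-diffusion (Derrida–Lebowitz–Speer–Spohn) equation, arXiv:2608.16792.
- [Pi] O. Pinaud, The quantum drift-diffusion model: existence and exponential convergence to the equilibrium, arXiv:1611.04962.
- [Si1] B. Simon, *Functional Integration and Quantum Physics*, 2nd ed., AMS, 2005.
- [Si2] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.
- [We] A. Wehrl, General properties of entropy, *Rev. Mod. Phys.* 50 (1978).
- [YZ] X. Ye, Z. Zhou, Dimension-free ergodicity of path integral molecular dynamics, arXiv:2307.06510.
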